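\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\slope}{\mathrm{slope}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Daugavet equation for Lipschitz operators]{An elementary proof of
the Daugavet equation for Lipschitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

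\begin{abstract}
Kadets, Mart\'{\i}n, Mer\'{\i} and Werner proved that, on a space with the
Daugavet property, every Lipschitz operator with slicely countably determined
slope satisfies the Daugavet equation. We derive this from the definitions,
using only Hahn--Banach separation and the triangle inequality. We also obtain
short proofs of their theorems on the alternative Daugavet property and on
lush spaces.
\end{abstract}

\maketitle

\section{Introduction}

This note is prompted by the paper \cite{KMMW} of V.~Kadets, M.~Mart\'{\i}n,
J.~Mer\'{\i} and D.~Werner, which carries the Daugavet equation over from linear
operators to Lipschitz maps. Our purpose is to give a short and self-contained
proof of its main theorem, in full generality.

We begin with the definitions. Throughout, $X\neq\{0\}$ is a real or complex
Banach space with unit sphere $S_X$ and dual $X^*$, and $\T$ is the set of
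scalars of modulus one. We write $\Lip(X)$ for the Lipschitz maps
$T\colon X\to X$ and $\|T\|$ for the least Lipschitz constant of $T$. Thus
$\|T\|$ is the supremum of the norms of the elements of
\[
\slope(T)=\left\{\frac{Tx-Ty}{\|x-y\|}\colon x\neq y\right\}.
\]
The \emph{Daugavet equation} and the \emph{alternative Daugavet equation} are
\begin{gather}
\|\Id+T\|=1+\|T\|,\tag{DE}\label{DE}\\
\max_{\theta\in\T}\|\Id+\theta T\|=1+\|T\|.\tag{aDE}\label{aDE}
\end{gather}
In both, the inequality $\leq$ is automatic. One says that $X$ has the
\emph{Daugavet property} \cite{KSSW}, respectively the \emph{alternative
Daugavet property} \cite{MaOi}, when \eqref{DE}, respectively \eqref{aDE}, holds
for all bounded linear operators of rank one.

A \emph{slice} of a bounded set $A\subset X$ is a non-empty set
$\{z\in A\colon \re y^*(z)>\alpha\}$ with $y^*\in X^*$ and $\alpha\in\R$.
Following \cite{SCD,KMMW}, $A$ is \emph{slicely countably determined} (SCD) if
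it has a sequence of slices $(S_n)$ such that
$A\subset\cconv\{z_n\colon n\in\N\}$ for every choice of points $z_n\in S_n$.
Such a sequence is called \emph{determining}. The main theorem of \cite{KMMW}
asserts that \eqref{DE} holds whenever $X$ has the Daugavet property and
$\slope(T)$ is SCD.

The proof in \cite{KMMW} has a non-linear part, which develops the properties
of ``Lipschitz slices'', and a topological part, modelled on the linear case
\cite{SCD}. The latter takes place in the weak$^*$ closure of the extreme
points of the dual ball, and uses the Krein--Milman theorem, Choquet's lemma and
Baire's theorem to find one functional that is almost norming on countably many
Lipschitz slices. Choi, Jung and Tag \cite[\S2.3]{CJT} follow the same scheme
for Daugavet centers. A second proof, in \cite[Chapter~7]{Spear}, linearizes $T$
on the Lipschitz-free space and appeals to the linear theory of SCD operators and
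Daugavet centers. The non-linear part was revisited by Becerra Guerrero,
L\'opez-P\'erez and Rueda Zoca \cite[Lemma~2.3]{BLR}, who showed by means of
Clarke's gradient and almost everywhere differentiation that Lipschitz slices
are unions of ordinary slices. For the subject as a whole we refer to the
monograph \cite{KMRW}.

The proof below needs no weak$^*$ compactness, extreme points, category,
linearization or differentiation. In Section~\ref{sec:2} we note that a
Lipschitz slice is the part of the sphere lying outside a closed convex set.
In Section~\ref{sec:3} we choose one unit vector for each determining slice so
that the norms of the partial sums are almost maximal, and conclude by the
triangle inequality. Choosing such vectors from successive slices is an old
device: it goes back to \cite{KSSW}, and it shows that the unit ball of a space
with the Daugavet property is not SCD (see \cite[Example~2.13]{SCD} and, for the
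form closest to ours, \cite[Theorem~2.2]{LP}). The point of this note is that,
when started at an element of $\slope(T)$, this choice replaces the entire
topological part of the proof. Section~\ref{sec:4} deals with lush spaces.

As usual, $\conv$ and $\cconv$ denote the convex hull and its closure, and
$x^*\otimes w$ is the operator $v\mapsto x^*(v)w$.

\section{Lipschitz slices and convex sets}\label{sec:2}

Let $T\in\Lip(X)$. We sort the elements of $\slope(T)$ by direction, putting
\[
\slope_u(T)=\left\{\frac{T(x+tu)-Tx}{t}\colon x\in X,\ t>0\right\}
\qquad(u\in S_X).
\]
The union of these sets is $\slope(T)$. Evaluating $\Id+\theta T$ at $x+tu$ and
at $x$ gives
\begin{equation}\label{eq:basic}
\|u+\theta z\|\leq\|\Id+\theta T\|\qquad(z\in\slope_u(T),\ \theta\in\T).
\end{equation}
For $y^*\in X^*$ and $\alpha\in\R$ let
\[
C(y^*,\alpha)=\bigl\{v\in X\colon \re y^*\bigl(T(x+tv)-Tx\bigr)\leq\alpha t
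\text{ for all }x\in X,\ t\geq0\bigr\}.
\]
Directly from this definition, for $u\in S_X$ we have
\begin{equation}\label{eq:outside}
u\notin C(y^*,\alpha)\iff \re y^*(z)>\alpha\text{ for some }z\in\slope_u(T).
\end{equation}
So $S_X\setminus C(y^*,\alpha)$, when non-empty, is a Lipschitz slice in the
sense of \cite{KMMW}. The following observation takes the place of
\cite[Lemmas~2.4 and~2.5]{KMMW}. Its proof is the two-term case of the
telescoping sum used there, and is also the usual reason why Clarke's derivative
is subadditive \cite[Proposition~2.1.1]{Clarke}.

\begin{lemma}\label{lem:convex}
The set $C(y^*,\alpha)$ is closed and convex.
\end{lemma}

\begin{proof}
It is closed because $f=\re y^*\circ T$ is continuous. Let
$v,v'\in C(y^*,\alpha)$, $\lambda\in[0,1]$, $x\in X$ and $t\geq0$. Adding the
inequalities
\begin{align*}
f(x+\lambda tv)-f(x)&\leq\alpha\lambda t,\\
f\bigl(x+\lambda tv+(1-\lambda)tv'\bigr)-f(x+\lambda tv)&\leq\alpha(1-\lambda)t
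\end{align*}
shows that $\lambda v+(1-\lambda)v'\in C(y^*,\alpha)$.
\end{proof}

The next lemma is a form of the standard slice characterization of the Daugavet
property \cite[Lemma~2.2]{KSSW}. We include its proof.

\begin{lemma}\label{lem:daug}
Let $X$ have the Daugavet property, and let $C\subset X$ be a closed convex set
that does not contain $S_X$. Then
\[
\sup\{\|w+u\|\colon u\in S_X\setminus C\}=\|w\|+1\qquad(w\in X).
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $w$, so assume $w\neq0$. Separating $C$ from a unit
vector outside it, we get $x^*\in S_{X^*}$ and $\beta<1$ with
$\re x^*\leq\beta$ on $C$ (if $C$ is empty, any $x^*\in S_{X^*}$ will do). By
\eqref{DE} for $x^*\otimes w$, there are $v_k\in S_X$ with
\[
\|v_k+x^*(v_k)w\|\longrightarrow1+\|w\|.
\]
Multiplying each $v_k$ by an element of $\T$, we may assume $x^*(v_k)\geq0$.
The left-hand side is at most $1+x^*(v_k)\|w\|$, so $x^*(v_k)\to1$. Hence
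$v_k\notin C$ for large $k$, and $\|v_k+w\|\to1+\|w\|$.
\end{proof}

\section{The Daugavet equation for operators with SCD slope}\label{sec:3}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem~3.4]{KMMW}}]\label{thm:main}
If $X$ has the Daugavet property, $T\in\Lip(X)$ and $\slope(T)$ is SCD, then
$\|\Id+T\|=1+\|T\|$.
\end{theorem}

\begin{proof}
Let $S_n=\{z\in\slope(T)\colon\re y_n^*(z)>\alpha_n\}$, $n\in\N$, be a
determining sequence of slices. The sets $C_n=C(y_n^*,\alpha_n)$ are closed and
convex by Lemma~\ref{lem:convex}. Since $S_n\neq\emptyset$, \eqref{eq:outside}
shows that $C_n$ does not contain $S_X$.

Fix $z_0\in\slope(T)$ and $\eps>0$. Choose $u_n\in S_X\setminus C_n$ recursively
so that
\begin{equation}\label{eq:sums}
\|z_0+u_1+\dots+u_n\|>\|z_0\|+n-\eps.
\end{equation}
This is possible: the strict inequality holds for $n=0$, and
Lemma~\ref{lem:daug} with $w=z_0+u_1+\dots+u_{n-1}$ carries it from $n-1$ to
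$n$.

By \eqref{eq:outside} there are $z_n\in S_n\cap\slope_{u_n}(T)$. As $(S_n)$ is
determining, some convex combination $\sum_{k=1}^N\lambda_kz_k$ lies within
$\eps$ of $z_0$. Write
\[
z_0+\sum_{k=1}^Nu_k=\Bigl(z_0-\sum_{k=1}^N\lambda_kz_k\Bigr)
+\sum_{k=1}^N\lambda_k(u_k+z_k)+\sum_{k=1}^N(1-\lambda_k)u_k
\]
and take norms. By \eqref{eq:sums} and \eqref{eq:basic},
\[
\|z_0\|+N-\eps<\eps+\|\Id+T\|+(N-1).
\]
Thus $\|\Id+T\|>1+\|z_0\|-2\eps$. Let $\eps\to0$ and take the supremum over
$z_0\in\slope(T)$.
\end{proof}

Allowing rotations gives the alternative equation.

\begin{theorem}[{\cite[Theorem~3.7]{KMMW}}]\label{thm:alt}
If $X$ has the alternative Daugavet property, $T\in\Lip(X)$ and $\slope(T)$ is
SCD, then $T$ satisfies \eqref{aDE}.
\end{theorem}

\begin{proof}
Let $C$, $w\neq0$ and $x^*$ be as in Lemma~\ref{lem:daug} and its proof. Now
$x^*\otimes\omega w$ satisfies \eqref{DE} for some $\omega\in\T$, and that
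proof, applied to $\omega w$, yields
\[
\sup\{\|w+\theta u\|\colon u\in S_X\setminus C,\ \theta\in\T\}=\|w\|+1.
\]
This is trivial for $w=0$. So, in the proof of Theorem~\ref{thm:main}, we can
choose $u_n\in S_X\setminus C_n$ and $\theta_n\in\T$ with
\[
\|z_0+\theta_1u_1+\dots+\theta_nu_n\|>\|z_0\|+n-\eps.
\]
Take $z_n\in S_n\cap\slope_{u_n}(T)$ as before. By \eqref{eq:basic},
\[
\|\theta_nu_n+z_n\|=\|u_n+\overline{\theta_n}z_n\|
\leq M:=\max_{\theta\in\T}\|\Id+\theta T\|.
\]
The same decomposition, with $\theta_ku_k$ in place of $u_k$, gives
$M>1+\|z_0\|-2\eps$.
\end{proof}

The applications to Radon--Nikod\'ym sets, Asplund sets, CPCP sets and sets
without $\ell_1$-sequences \cite[Corollaries~3.6 and~3.8]{KMMW} follow from these
two theorems by the separable reduction given there, which we do not repeat.

\begin{remark}
The proof of Theorem~\ref{thm:main} uses the SCD hypothesis at one point at a
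time. It shows that $\|\Id+T\|\geq1+\|z_0\|$ for every $z_0\in X$ that admits
slices $S_n$ of $\slope(T)$ with $z_0\in\cconv\{z_n\colon n\in\N\}$ for all
choices $z_n\in S_n$. For linear operators, a pointwise criterion of this kind
is due to Langemets, L\~oo, Mart\'{\i}n and Rueda Zoca \cite[\S6]{LLMR}.
\end{remark}

\section{Lush spaces and the Lipschitz numerical index}\label{sec:4}

The space $X$ is \emph{lush} (\cite{BKMW}; we use the formulation of
\cite[\S4]{KMMW}) if for all $x,y\in S_X$ and $\eps>0$ there is $y^*\in S_{X^*}$
such that the slice $S=\{s\in S_X\colon\re y^*(s)>1-\eps\}$ contains $y$ and
$\dist(x,\conv(\T S))<\eps$. By \cite[Corollary~2.3]{WHT}, the theorem below
says that lush spaces have Lipschitz numerical index~$1$. The real case is
\cite[Theorem~2.6]{WHT}. The complex case was obtained in \cite{KMMW} from a
strengthened form of lushness, again based on Baire's theorem. We follow the
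outline of that proof, but work with the definition itself.

\begin{theorem}[{\cite[Theorem~4.1]{KMMW}}]
If $X$ is a real or complex lush space, then every $T\in\Lip(X)$ satisfies
\eqref{aDE}.
\end{theorem}

\begin{proof}
Assume $L=\|T\|>0$ and let $0<\eps<1$. Choose $x_0\in X$, $t_0>0$ and
$u_0\in S_X$ so that $z_0=(T(x_0+t_0u_0)-Tx_0)/t_0$ has norm greater than
$(1-\eps)L$. Lushness, applied to $u_0$ and $z_0/\|z_0\|$, provides $y^*$, $S$
and $v\in\conv(\T S)$ with
\[
\re y^*(z_0)>(1-\eps)\|z_0\|>(1-2\eps)L\qquad\text{and}\qquad\|v-u_0\|<\eps.
\]
It follows that
\[
\re y^*\bigl(T(x_0+t_0v)-Tx_0\bigr)\geq t_0\re y^*(z_0)-t_0L\|v-u_0\|
>(1-3\eps)Lt_0,
\]
so $v\notin C:=C(y^*,(1-3\eps)L)$. Since $C$ is convex, there are $\theta\in\T$
and $s\in S$ with $\theta s\notin C$. By \eqref{eq:outside}, some
$z\in\slope_{\theta s}(T)$ has $\re y^*(z)>(1-3\eps)L$. Then \eqref{eq:basic}
gives
\[
\|\Id+\theta T\|\geq\|\theta s+\theta z\|\geq\re y^*(s+z)>1-\eps+(1-3\eps)L,
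\]
and $\eps$ is arbitrary.
\end{proof}

The paper \cite{KMMW} ends by asking whether numerical index~$1$ always implies
Lipschitz numerical index~$1$. The arguments above do not address this.
P\'erez-Hern\'andez \cite{PH} has shown that the two indices agree for real
spaces that are separable or dual.

\begin{thebibliography}{99}

\bibitem{SCD}
\textsc{A.~Avil\'es, V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i}, and V.~Shepelska},
Slicely countably determined Banach spaces.
\emph{Trans. Amer. Math. Soc.} 362 (2010), 4871--4900.

\bibitem{BLR}
\textsc{J.~Becerra Guerrero, G.~L\'opez-P\'erez, and A.~Rueda Zoca},
Lipschitz slices versus linear slices in Banach spaces. arXiv:1604.04430.

\bibitem{BKMW}
\textsc{K.~Boyko, V.~Kadets, M.~Mart\'{\i}n, and D.~Werner},
Numerical index of Banach spaces and duality.
\emph{Math. Proc. Cambridge Philos. Soc.} 142 (2007), 93--102.

\bibitem{CJT}
\textsc{G.~Choi, M.~Jung, and H.-J.~Tag},
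On the Lipschitz numerical index of Banach spaces. arXiv:2110.13821.

\bibitem{Clarke}
\textsc{F.~H.~Clarke},
\emph{Optimization and Nonsmooth Analysis}. Wiley, New York, 1983.

\bibitem{Spear}
\textsc{V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i}, and A.~P\'erez},
\emph{Spear Operators Between Banach Spaces}. Lecture Notes in Mathematics,
Springer, 2018. Numbering as in arXiv:1701.02977.

\bibitem{KMMW}
\textsc{V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i}, and D.~Werner},
Lipschitz slices and the Daugavet equation for Lipschitz operators.
\emph{Proc. Amer. Math. Soc.} 143 (2015), 5281--5292.
Numbering as in arXiv:1407.4018.

\bibitem{KMRW}
\textsc{V.~Kadets, M.~Mart\'{\i}n, A.~Rueda Zoca, and D.~Werner},
\emph{Banach Spaces with the Daugavet Property}. Preliminary version, 2025,
hdl.handle.net/10481/104200.

\bibitem{KSSW}
\textsc{V.~M.~Kadets, R.~V.~Shvidkoy, G.~G.~Sirotkin, and D.~Werner},
Banach spaces with the Daugavet property.
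\emph{Trans. Amer. Math. Soc.} 352 (2000), 855--873.

\bibitem{LLMR}
\textsc{J.~Langemets, M.~L\~oo, M.~Mart\'{\i}n, and A.~Rueda Zoca},
Slicely countably determined points in Banach spaces. arXiv:2311.03064.

\bibitem{LP}
\textsc{M.~L\~oo and Y.~Perreau},
A Banach space with an unconditional basis which is not slicely countably
determined. arXiv:2603.12947.

\bibitem{MaOi}
\textsc{M.~Mart\'{\i}n and T.~Oikhberg},
An alternative Daugavet property.
\emph{J. Math. Anal. Appl.} 294 (2004), 158--180.

\bibitem{PH}
\textsc{A.~P\'erez-Hern\'andez},
Lipschitz vs linear numerical index in certain Banach spaces. arXiv:2507.18208.

\bibitem{WHT}
\textsc{R.~Wang, X.~Huang, and D.~Tan},
On the numerical radius of Lipschitz operators in Banach spaces.
\emph{J. Math. Anal. Appl.} 411 (2014), 1--18.

\end{thebibliography}

\end{document}
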